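# INFINITE GALOIS COVERINGS AND CORRESPONDENCES OF ALGEBRAIC CURVES

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Reminders on coverings, orbifolds and correspondences. 3. Moderate harmonic functions. 4. Existence of a core. 5. The Albanese curve of a covering. 6. Correspondences without a core. 7. Bibliography.

## 1. Introduction

• This text determines the infinite Galois coverings of punctured complex curves that can be preserved by an algebraic correspondence. The correspondence may be ramified, the group need not be linear or residually finite, and the local monodromies may have infinite order.

The problem arises from the Γ-reduction, or Shafarevich map ([Ca 94], [Ko 93]). This map has connected fibres, so it generalises the Stein factorisation of the Albanese map. To generalise the Albanese *image*, one must also divide by finite maps. Two finite quotients of a variety need not have a common finite quotient, even for curves.

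Let X ← W → Y be non-constant maps p, q of smooth projective curves. This correspondence *has a core* if p\*ℂ(X) ∩ q\*ℂ(Y) ≠ ℂ. We consider two questions.

1. Suppose that a connected infinite Galois covering of W, with finitely many branch points, is pulled back both from X and from Y. Is there a core?

2. If the pull-backs are allowed to be disconnected, and only their components are required to agree, which coverings occur when there is no core?

For abelian groups, the first question is a statement about Jacobians; compare [Kr 18]. It can also be read as a Lefschetz theorem for the image of W in X×Y. Nori's theorem [No 83] applies when this image is nodal and its self-intersection exceeds twice the number of nodes.

Results on the second question are known when p and q are *étale*. Hyperbolic curves joined by an étale correspondence without a core are arithmetic ([Ma 91], [Mo 98]). The normal subgroups preserved by such a correspondence are treated in [KM 21] and [FMV 24]. I know of no published answer to either question for ramified correspondences and arbitrary groups.

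We prove the following.

1. The answer to the first question is yes (§4). Consequently, the fundamental group of an arbitrary curve mapping to a product of two quasi-projective curves, and non-constantly to each factor, has image of finite index, apart from the obvious exceptions.

2. Every covering has a terminal model, its *Albanese curve*, provided its group has no non-trivial finite normal subgroup and is not virtually abelian of rank ≤ 2 (§5).

3. If such a covering is preserved by a correspondence without a core, then it is induced by the uniformisation of an arithmetic orbifold curve (§6).

The main tool (§3) is a space of harmonic functions on the covering which descend along every finite map of the base. For bounded functions, this is a form of Myrberg's phenomenon [My 49]. For amenable groups, we construct unbounded functions with the same property; the cusps require a separate estimate there.

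The method is one-dimensional. The corresponding problem in higher dimension is not solved here (see §6.2).

## 2. Reminders on coverings, orbifolds and correspondences

Unless otherwise stated, curves are smooth, projective and connected, and maps between curves are non-constant. For orbifolds and orbifold-étale maps we use the terminology of [Ca 11, §2].

### 2.1. Coverings

A *covering* of X is a surjection ρ: π₁(X−S) → Γ, with S finite. Two coverings are identified if they have the same kernel after enlarging S.

Let m(x) ∈ ℕ ∪ {∞} be the order of the local monodromy at x. The points with m(x) = ∞ are the *cusps*, and X° is their complement. Completing the topological covering over X° gives a connected Riemann surface X̃, on which Γ acts properly with quotient X°.

For f: W → X, let f\*ρ be the surjection of the fundamental group of a punctured W onto its image G ⊂ Γ. This image has finite index, at most deg f. There is a proper G-equivariant map f̃: W̃ → X̃ of finite degree. We call f *full* if G = Γ.

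The compactification X_G of X̃/G is the *subcovering* defined by G. Every f is a full map W → X_G followed by X_G → X.

### 2.2. The orbifold of a covering

The multiplicities m(x) make X an orbifold, whose fundamental group surjects onto Γ. Put

deg ρ = 2g(X) − 2 + Σₓ (1 − 1/m(x)).

If f has ramification index e at a point w over x, then e·m(w) ≥ m(x). Hence

(1)  deg f\*ρ ≥ deg f · deg ρ.

For a subcovering we have e·m(w) = m(x), so subcoverings are orbifold-étale.

Call ρ *elementary* if Γ is virtually abelian of rank ≤ 2. This is the case whenever deg ρ ≤ 0. A non-elementary covering therefore has a hyperbolic orbifold, and deg ρ ≥ 1/42.

### 2.3. Descent to the core

Call ρ *reduced* if Γ has no non-trivial finite normal subgroup. Dividing Γ by its largest locally finite normal subgroup gives a reduced covering. The quotient is infinite if Γ is, because Γ is finitely generated.

**Lemma 2.1.** *Pull-backs of reduced coverings are reduced. Two reduced coverings with commensurable kernels are equal. In particular, f\* is injective on reduced coverings.*

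**Proof:** A finite normal subgroup of a finite index subgroup of Γ has finitely many Γ-conjugates. Its normal closure is therefore finite, by Dicman's lemma. If the kernels N and N′ are commensurable, then NN′/N and NN′/N′ are finite normal subgroups of the two groups, hence trivial. □

**Lemma 2.2.** *Let ρ, σ be reduced coverings of X, Y, with p\*ρ = q\*σ. Suppose that there is a core, and let B be the curve with function field p\*ℂ(X) ∩ q\*ℂ(Y). Then ρ and σ are pull-backs of one reduced covering β of B. If p and q are full, so are X → B and Y → B.*

**Proof:** Let W′ → B be a Galois closure of W → B. Its group is generated by Gal(W′/X) and Gal(W′/Y), and both preserve the covering θ induced on W′. So ker θ is normal in π₁(B−S), for a suitable S.

The quotient Q = π₁(B−S)/ker θ contains the group of θ as a normal subgroup of finite index. The finite normal subgroups of Q meet that subgroup trivially, so there is a largest one. Dividing by it gives a reduced covering β which induces θ. By 2.1, β induces ρ and σ.

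If p and q are full, the groups of ρ, σ and p\*ρ are the same subgroup G of the group of β, for compatible base points. The lift W → B_G then factors through both X and Y. So B_G = B. □

### 2.4. The abelian case

**Lemma 2.3.** *Let U ⊂ X, U′ ⊂ Y and V ⊂ p⁻¹U ∩ q⁻¹U′ be non-empty Zariski open sets. If p\*H¹(U,ℂ) ∩ q\*H¹(U′,ℂ) ≠ 0 in H¹(V,ℂ), then there is a core.*

**Proof:** The maps p\* and q\* are injective morphisms of mixed Hodge structures. So H = p\*H¹(U,ℤ) ∩ q\*H¹(U′,ℤ) is a non-zero mixed Hodge substructure of all three cohomology groups.

It defines a semi-abelian variety (F¹H_ℂ)^∨/H^∨, which is a common quotient of the three generalised Jacobians [De 74, §10]. With compatible base points, the Abel–Jacobi map of V to this quotient factors through both U and U′. It is algebraic and non-constant. □

## 3. Moderate harmonic functions

Fix a covering of W with infinite group G, and choose small disjoint punctured discs around the cusps. Their preimage in W̃ is a disjoint union of half-planes {Im ζ > 0}, with local monodromy ζ ↦ ζ+1. After shrinking the discs, these coordinates extend to disjoint half-planes {Im ζ > −1}.

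Let K be the complement of the half-planes {Im ζ > 0}. It is connected, and K/G is compact. Choose a smooth G-invariant conformal metric equal to |dζ|² on the half-planes. It is complete and has bounded geometry.

### 3.1. Definition and descent

**Definition 3.1.** A real harmonic function h on W̃ is *moderate* if it is a locally uniform limit of continuous functions hₙ such that:

1. each hₙ is bounded, the bound being allowed to depend on n;
2. the hₙ are harmonic over some fixed punctured neighbourhood of the cusps;
3. |hₙ(x) − hₙ(y)| ≤ C whenever d(x,y) ≤ 1, with C independent of n.

The moderate functions form a G-invariant vector space ℋ, which contains all bounded harmonic functions. Their pull-backs under the maps f̃ of §2.1 are moderate, since these maps are Lipschitz.

We shall use the maximum principle in the following form: a bounded harmonic function on a half-plane, continuous up to the boundary line, has the same supremum on the half-plane as on that line.

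**Proposition 3.2.** *If the covering of W is f\*ρ, for some f: W → X, then every h ∈ ℋ is constant on the fibres of f̃.*

**Proof:** Let Th(x) be the mean of h over the fibre of f̃ through x, counted with multiplicities. The operator T preserves harmonic functions, commutes with G, and satisfies T² = T. Put u = h − Th and uₙ = hₙ − Thₙ.

Choose small punctured discs at the cusps of X, over which f is unramified and all the hₙ are harmonic. Let K₁ ⊂ W̃ be the complement of their preimage. Since K₁/G is compact and f̃ is proper, the fibres contained in K₁ have bounded diameter. Condition 3 then gives |uₙ| ≤ C′ on K₁.

The components of W̃ − K₁ are half-planes, on which uₙ is bounded and harmonic. So |uₙ| ≤ C′ everywhere, and u is bounded.

By the maximum principle again, s = sup u is approached on K₁. Translating by G and passing to a limit, we obtain a harmonic function u′ ≤ s which attains the value s and satisfies Tu′ = 0. It is constant, so s = 0. The same argument applies to −u. □

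**Proposition 3.3.** *The space ℋ contains a non-constant function.*

The proof occupies the next two subsections.

### 3.2. Non-amenable groups

This case is due to Lyons and Sullivan [LS 84]. We recall a construction, valid for every G, which is needed again in §4.

For φ ∈ ℓ^∞(G), let φ̂ be the function equal to φ(g) on the g-translate of a fixed measurable fundamental domain. Let P_t be the heat semigroup. Bounded geometry gives P_t1 = 1.

The functions n⁻¹∫₀ⁿ P_t φ̂ dt are bounded by ‖φ‖_∞, and their Laplacians are bounded by 2‖φ‖_∞/n. Along a fixed non-principal ultrafilter, they converge locally uniformly to a bounded harmonic function Φφ. The map Φ is linear, positive, unital and G-equivariant.

Fix o ∈ K. Then μ(φ) = Φφ(o) is a mean on G. Writing φᵃ(g) = φ(ag), we have

(2)  μ(φᵃ) − μ(φ) = Φφ(ao) − Φφ(o).

If G is not amenable, μ is not invariant, so some Φφ is non-constant.

### 3.3. Amenable groups

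Without cusps, what follows is the usual construction of Lipschitz harmonic functions from almost invariant vectors; see [ST 10]. With cusps, the Laplacian of an approximate eigenfunction can be as large as its oscillation. We deal with this by choosing a suitable coordinate of the associated Hilbert-valued map.

**Step 1: approximate eigenfunctions.** For v ∈ H¹(K), put

Q(v) = ∫_K |∇v|² + Σ_ℓ ∫ |ξ| |v̂_ℓ(ξ)|² dξ.

Here ℓ runs over the boundary lines of K, and v̂_ℓ is the unitary Fourier transform of v|_ℓ. This is the Dirichlet energy of v, extended to the half-planes by Poisson integrals. We always use this extension.

By the trace theorem, Q is a closed form on L²(K). Let A ≥ 0 be its self-adjoint operator. For v in the domain of A, we have −Δv = 1_K·Av on W̃. Also ker A = 0, since K is connected and has infinite area.

The boundary term of Q is at most ‖v‖_{L²(∂K)}‖v′‖_{L²(∂K)}. Summing a smooth equivariant partition of unity over Følner sets therefore shows that 0 lies in the spectrum of A. So there are numbers λ = λₙ > 0 tending to 0, and real unit vectors v = vₙ, such that

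‖Av − λv‖ ≤ λ².

**Step 2: estimates.** Put V(x) = (v(gx))_{g∈G} ∈ ℓ²(G). Both ‖V(x)‖ and ‖V(x) − V(y)‖ are G-invariant.

Choose one boundary line over each cusp. Fix a compact connected set L ⊂ W̃ containing o and the segment [0,2] of each chosen line, such that the translates of the interior of L cover K. Define

b = max_{x∈L} ‖V(x) − V(o)‖,  δ = max ‖V(ζ+1) − V(ζ)‖,

where ζ runs over the segments [0,1] of the chosen lines. If there are no cusps, put δ = 0. We have b > 0 and δ ≤ 2b.

Apply the interior elliptic estimates to the functions v∘g and sum over g. This shows that V is continuous and that

(3)  sup_K ‖V‖ ≤ C,  b² ≤ C(Q(v) + ‖Av‖²) → 0,  ∫_K |∇v|² ≤ C(b² + λ²).

The last estimate is Caccioppoli's inequality for v∘g − v(go).

We now bound the boundary term of Q(v). For |ξ| ≤ 1 we have |ξ| ≤ C|e^{iξ} − 1|. By Cauchy–Schwarz, these frequencies contribute at most

C ‖v(·+1) − v‖_{L²(∂K)} ‖v‖_{L²(∂K)} ≤ C′δ.

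The energy of v on the strip {−1 < Im ζ < 0} is at least ∫ |ξ| tanh|ξ| |v̂_ℓ|² dξ. So the frequencies |ξ| > 1 contribute at most C∫_K|∇v|². Since Q(v) ≥ λ − λ², we obtain, for large n,

(4)  λ ≤ C(b² + δ), and in particular λ ≤ C′b.

**Step 3: choice of a coordinate.** For a unit vector w = wₙ ∈ ℓ²(G), put

hₙ(x) = ⟨V(x) − V(o), w⟩ / b.

This function is bounded on K by (3). On each half-plane it is the Poisson integral of its boundary values. So conditions 1 and 2 of 3.1 hold.

Its oscillation on each translate of L is at most 2. Hence there is ε > 0, independent of n, such that |hₙ(x) − hₙ(y)| ≤ 2 whenever x ∈ K and d(x,y) ≤ ε. Apply the maximum principle to hₙ(ζ+t) − hₙ(ζ), for |t| ≤ ε and Im t ≥ 0. This gives the same bound in the half-planes, and condition 3 follows.

Moreover,

(5)  −Δhₙ = 1_K·(λ/b)·⟨V, w⟩ + rₙ,

where rₙ is O(λ²/b) in L²_loc, and so tends to 0 by (4). After extracting a subsequence, one of two cases occurs.

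*Case λ/b → 0.* Choose x ∈ L realising b, and take w = (V(x) − V(o))/b. Then hₙ oscillates by at least 1 on L, and the right side of (5) tends to 0.

*Case λ/b ≥ c > 0.* Since b → 0, (4) gives δ ≥ c′b with c′ > 0. Choose ζ realising δ, and take w = (V(ζ+1) − V(ζ))/δ. Then hₙ oscillates by at least c′ on L. The vectors V(ζ+1) and V(ζ) have the same norm, so ⟨V(ζ), w⟩ = −δ/2. Hence

⟨V(x), w⟩ = −δ/2 + b(hₙ(x) − hₙ(ζ)) → 0

locally uniformly. As λ/b is bounded, the right side of (5) again tends to 0.

In both cases the hₙ are locally bounded and Δhₙ → 0 in L²_loc. A subsequence therefore converges locally uniformly to a harmonic function, which is moderate and non-constant. This proves 3.3. □

## 4. Existence of a core

**Theorem 4.1.** *Let ρ, σ be coverings of X, Y with infinite groups. Suppose that p\*ρ = q\*σ and that p and q are full. Then the correspondence has a core.*

**Proof:** Let G be the common group, and assume that there is no core. We build a Riemann surface M from ℋ, and show that G can act on it neither properly nor densely.

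**First step: finite index subgroups.** Let G₁ ⊂ G be normal of finite index. The subcoverings defined by G₁ form a correspondence X₁ ← W₁ → Y₁, on which G/G₁ acts. It has no core: otherwise the invariants of ℂ(X₁) ∩ ℂ(Y₁) under this finite group would give a core for W.

By 2.3, Hom(G₁,ℂ) = 0. Thus every finite index subgroup of G has finite abelianisation, and *every virtually solvable quotient of G is finite*.

Let 𝒜 be the complex span of the holomorphic forms ∂h, for h ∈ ℋ. It is non-zero by 3.3. Its elements come both from X̃ and from Ỹ, by 3.2.

We claim that G acts on 𝒜 through an infinite group. Suppose that some G₁ as above fixes ∂h ≠ 0. Then g ↦ h∘g − h is a homomorphism G₁ → ℝ, hence zero. So h descends to W₁°.

By condition 3 of 3.1, h has at most logarithmic growth at the cusps. Thus ∂h is a non-zero logarithmic form on W₁, and its class in H¹(W₁°,ℂ) is non-zero. This class comes from both X₁° and Y₁°, which contradicts 2.3. The claim follows.

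In particular dim 𝒜 ≥ 2, since G has no infinite abelian quotient.

**Second step: the surface M.** Let 𝔎 be the smallest field of meromorphic functions on W̃ which contains the ratios of elements of 𝒜, and is stable under u ↦ du/θ for every non-zero θ ∈ 𝒜. It is G-invariant, and it strictly contains ℂ. Its elements are constant on the fibres of p̃ and of q̃.

Let τ: W̃ → M identify two points when all functions of 𝔎 take the same values, in ℙ¹, at them. Then M is a Riemann surface; this is Royden's resolution [Ro 65], and we recall the argument.

At a point x, choose u ∈ 𝔎 of minimal positive order e, and a coordinate disc in which u = zᵉ. Every element of 𝔎 has a Laurent expansion in u, so it is a meromorphic function of u on this disc. Equivalent points give the same valuation and the same expansions. The functions u therefore form an atlas of M. It is Hausdorff because 𝔎 separates its points.

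Each non-zero θ ∈ 𝒜 can be written u₁du₂ with u₁, u₂ ∈ 𝔎, so it descends to M. It is holomorphic there, since τ is onto. Hence M ≠ ℙ¹. By the first step, the image Ḡ of G in Aut(M) is infinite, and so is not virtually solvable.

The plane, ℂ\*, tori, annuli and the punctured disc have virtually solvable automorphism groups. Every other surface except ℙ¹ is hyperbolic, and its automorphism group acts properly discontinuously unless it is the disc 𝔻. A non-discrete subgroup of PSL₂(ℝ) which is not virtually solvable is dense. Two cases remain.

**Third step: M is hyperbolic and Ḡ acts properly discontinuously.** Write N = M/Ḡ = 𝔻/Λ, with Λ a Fuchsian group. The map τ induces a non-constant holomorphic map W° → N. It is constant on the fibres of p and q, because these maps are full.

Near a cusp of W, it lifts to a map from a half-plane to 𝔻, equivariant under some γ ∈ Λ. By the Schwarz lemma, γ has translation length zero. So 𝔻/⟨γ⟩ is a disc or a punctured disc, and Riemann's extension theorem applies.

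We obtain a non-constant holomorphic map from W to the surface N with its cusps added. That surface is therefore compact, and its function field lies in ℂ(X) ∩ ℂ(Y). This is a contradiction.

**Fourth step: M = 𝔻 and Ḡ is dense in PSL₂(ℝ).** We follow the idea of Carrière and Ghys [CG 85].

Let h be a bounded harmonic function on W̃. The form ∂h descends to the simply connected surface 𝔻, so h descends as well, with the same bound. By (2) and the gradient estimate on 𝔻, the mean μ of §3.2 satisfies

|μ(aE) − μ(E)| ≤ C·d_𝔻(aτ(o), τ(o))  for all E ⊂ G and a ∈ G.

A dense subgroup of a connected semisimple real Lie group contains a dense free subgroup [BG 03]. So Ḡ contains two elements, arbitrarily close to the identity, which generate a free group of rank two. Lift them to a₁, a₂ ∈ G. The lifts still generate a free group, and we may assume that they change the mean of any set by less than 1/2.

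Choose representatives for the right cosets of this free group. Let Eᵢ^± be the set of elements of G whose reduced word begins with aᵢ^{±1}. These four sets are disjoint, and G = Eᵢ⁺ ∪ aᵢEᵢ⁻. So μ(Eᵢ⁺) + μ(Eᵢ⁻) > 1/2 for i = 1, 2. This contradicts μ(G) = 1. □

**Corollary 4.2.** *Let Z → U and Z → U′ be non-constant maps of smooth connected quasi-projective curves. The following are equivalent.*

1. *The image H of π₁(Z) in π₁(U)×π₁(U′) has infinite index.*
2. *Z lifts to finite étale covers U₁ and U₁′, which have non-constant maps to a curve B that agree on Z. Moreover B has a covering with infinite group whose pull-backs are unramified on U₁ and U₁′.*

**Proof:** Assume 1. Let U₁ and U₁′ be the finite covers defined by the two projections of H. By Goursat's lemma, H is the fibre product of π₁(U₁) and π₁(U₁′) over a common quotient. This quotient is infinite, since H has infinite index. Divide it by its largest locally finite normal subgroup, and apply 4.1 and 2.2.

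Conversely, under 2, H lies in a fibre product over an infinite group, in which both factors have images of finite index. So H has infinite index. □

## 5. The Albanese curve of a covering

**Theorem 5.1.** *Let ρ be a reduced, non-elementary covering of X. There exist a full map a: X → A(ρ) and a reduced covering α of A(ρ), with ρ = a\*α, which have the following properties.*

1. *Let σ be a reduced covering of Y. If p\*ρ = q\*σ with p and q full, there is a unique map a′: Y → A(ρ) such that a′∘q = a∘p. Moreover σ = a′\*α.*
2. *For any f: W → X, the curve A(f\*ρ) is the subcovering of A(ρ) defined by the group of f\*ρ. In particular, A(f\*ρ) → A(ρ) is orbifold-étale.*

**Proof:** Consider the full maps X → B through which ρ is induced from a reduced covering. By (1), their degrees are at most 42·deg ρ. Let a be one of maximal degree.

By 4.1 and 2.2, any two such maps have a common quotient of the same kind. So a factors through all of them. The subfield ℂ(A(ρ)) ⊂ ℂ(X) is therefore canonical.

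Suppose first that f is full. Then a∘f is full, so A(f\*ρ) is a quotient of A(ρ). It is a full quotient of X, and so it equals A(ρ). Applying this to p and q, and using 2.1, proves assertion 1.

Suppose next that f is the subcovering X_G → X, with G normal in Γ. Put F = Γ/G, A₁ = A(ρ)_G and A₂ = A(f\*ρ). The map X_G → A₁ is full, so A₂ is a quotient of A₁.

The group F preserves the canonical subfield ℂ(A₂). Put B = A₂/F. By 2.2, applied to X ← X_G → A₂, the covering ρ is induced from a reduced covering of B. Let Γ_B be its group. Then

|F| = [Γ : G] ≤ [Γ_B : G] ≤ deg(A₂ → B) ≤ |F|.

So X → B is full, and A₂ → B has degree |F|. It follows that

deg(X_G → A₂) = deg(X → B) ≤ deg a = deg(X_G → A₁).

Hence A₂ = A₁.

For an arbitrary subgroup G of finite index, choose G₁ ⊂ G normal and of finite index in Γ. Apply the preceding case to G₁ ⊂ Γ and to G₁ ⊂ G, and divide by G/G₁. Since every f is a full map followed by a subcovering, assertion 2 follows. □

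**Remark 5.2.** Elementary coverings cannot all be included. An infinite cyclic covering of an elliptic curve is induced through full isogenies of arbitrarily large degree.

## 6. Correspondences without a core

### 6.1. Arithmeticity

**Theorem 6.1.** *Let X ← W → Y be a correspondence without a core. Let ρ, σ be reduced, non-elementary coverings of X, Y, with p\*ρ = q\*σ. Then:*

1. *The correspondence lies over an orbifold-étale correspondence A(ρ) ← A(p\*ρ) → A(σ).*
2. *These three orbifolds are quotients of 𝔻 by commensurable arithmetic lattices.*
3. *The coverings ρ and σ are induced by the orbifold universal coverings of A(ρ) and A(σ). In particular, their groups are arithmetic Fuchsian groups.*

**Proof:** Assertion 1 is 5.1(2).

Uniformise the three hyperbolic orbifolds compatibly, by lattices Λ_W ⊂ Λ_X ∩ Λ_Y. Let Λ be the group generated by Λ_X and Λ_Y. It is not discrete, since otherwise 𝔻/Λ would give a core. So it is dense in PSL₂(ℝ), and it commensurates Λ_X. A lattice with dense commensurator is arithmetic, by Margulis's theorem [Ma 91, Ch. IX]. This proves assertion 2.

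Assertion 3 now follows from [FMV 24]; we give a direct proof using §3. Let N and N′ be the kernels of the surjections from Λ_X and Λ_Y onto the groups of ρ and σ. They have the same intersection with Λ_W. So Λ commensurates N.

By 3.3, there is a non-constant moderate function h on 𝔻/N. We view it as a function on 𝔻.

For g ∈ Λ, put Λ_g = Λ_X ∩ gΛ_Xg⁻¹. The subgroups N ∩ Λ_g and gNg⁻¹ ∩ Λ_g are commensurable, and both define reduced coverings of 𝔻/Λ_g. They are equal by 2.1. The function h is moderate on this common covering. By 3.2, it descends to 𝔻/gNg⁻¹.

Thus h is invariant under the normal closure of N in Λ. If N ≠ 1, this normal closure is dense, because PSL₂(ℝ) is simple. Then h is constant, a contradiction. So N = 1, and likewise N′ = 1. □

**Remark 6.2.** Hecke correspondences show that this case occurs, and hence that fullness is needed in 4.1. Elementary coverings also occur. For example, take the quotients of ℂ\* by z ↦ 1/z and by z ↦ c/z, where c is not a root of unity. This correspondence has no core, and it preserves the universal covering of ℂ\*.

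### 6.2. Question

The proof of 3.2 uses the fact that harmonicity on a curve does not depend on the choice of conformal metric. In higher dimension, Kähler metrics pulled back from X and from Y define different harmonic functions, and the argument fails.

**Question 6.3.** Let X ← W → Y be generically finite surjective maps of projective manifolds. Suppose that a connected infinite étale Galois covering of W is pulled back from both X and Y. Do X and Y have a common non-constant rational function?

## 7. Bibliography

[BG 03] E. Breuillard, T. Gelander. On dense free subgroups of Lie groups. J. Algebra 261 (2003), 448–467.

[Ca 94] F. Campana. Remarques sur le revêtement universel des variétés kählériennes compactes. Bull. SMF 122 (1994), 255–284.

[Ca 11] F. Campana. Quotients résolubles ou nilpotents des groupes de Kähler orbifoldes. Manuscripta Math. 135 (2011), 117–150.

[CG 85] Y. Carrière, É. Ghys. Relations d'équivalence moyennables sur les groupes de Lie. C. R. Acad. Sci. Paris 300 (1985), 677–680.

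[De 74] P. Deligne. Théorie de Hodge III. Publ. Math. IHÉS 44 (1974), 5–77.

[FMV 24] D. Fisher, M. Mj, W. van Limbeek. Commensurators of normal subgroups of lattices. J. Éc. polytech. Math. 11 (2024).

[KM 21] T. Koberda, M. Mj. Commutators, commensurators, and PSL₂(ℤ). J. Topology 14 (2021).

[Ko 93] J. Kollár. Shafarevich maps and plurigenera of algebraic varieties. Invent. Math. 113 (1993), 177–215.

[Kr 18] R. Krishnamoorthy. Correspondences without a core. Algebra & Number Theory 12 (2018). arXiv:1704.00335.

[LS 84] T. Lyons, D. Sullivan. Function theory, random paths and covering spaces. J. Diff. Geom. 19 (1984), 299–323.

[Ma 91] G. Margulis. Discrete subgroups of semisimple Lie groups. Springer (1991).

[Mo 98] S. Mochizuki. Correspondences on hyperbolic curves. J. Pure Appl. Algebra 131 (1998), 227–244.

[My 49] P. J. Myrberg. Über die analytische Fortsetzung von beschränkten Funktionen. Ann. Acad. Sci. Fenn. Ser. A I 58 (1949).

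[No 83] M. Nori. Zariski's conjecture and related problems. Ann. Sci. ENS 16 (1983), 305–344.

[Ro 65] H. Royden. Algebras of bounded analytic functions on Riemann surfaces. Acta Math. 114 (1965), 113–142.

[ST 10] Y. Shalom, T. Tao. A finitary version of Gromov's polynomial growth theorem. GAFA 20 (2010), 1502–1547.
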